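\documentclass[12pt,a4paper,reqno]{amsart}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\Re}{{\rm Re}}
\begin{document}
\title{BOUNDS ON COMPLEX EIGENVALUES WITHOUT RESOLVENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
%%%%%%%%%%%%%%%%%%%%%
\begin{abstract}
We prove the Abramov--Aslanyan--Davies bound $|\lam|\leq\|V\|_1^2/4$
on the eigenvalues of a one-dimensional Schr\"odinger operator with a
complex integrable potential, using only the triangle inequality and
the fundamental theorem of calculus. No Green's function is involved,
and the argument carries over to operators for which none is known
explicitly.
\end{abstract}
%%%%%%%%%%%%%%%%%%%%%
\maketitle

\section{Introduction}
\label{1}

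This paper concerns the Schr\"odinger operator
\[
Hf:=-f''+Vf
\]
in $L^2(\R)$, the potential $V$ being complex-valued and integrable.
Abramov, Aslanyan and Davies \cite[theorem 4]{AAD} discovered that if
$V\in L^1(\R)\cap L^2(\R)$, then the eigenvalues of $H$ outside
$\R^+:=[0,\infty)$ obey
\begin{equation}
|\lam|\leq\|V\|_1^2/4.
\label{aad}
\end{equation}
Their paper also treats complex scaling, resonances and the finiteness
of the number of eigenvalues, which we do not discuss. It is (\ref{aad})
that has come to bear their names, and our purpose is to simplify its
proof.

For real potentials the bound is variational, and Keller \cite{K}
attributes it to Spruch. The complex case has led to a large
literature; see \cite{CLT,DN,F,FLS} and the survey \cite{S}. The
earlier proofs known to us rest on the fact that for $\Re\,z>0$ the
operator $-\rmd^2/\rmd x^2+z^2$ is invertible and its inverse has the
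kernel
\begin{equation}
G(x,y)=\frac{\rme^{-z|x-y|}}{2z}\,.
\label{green}
\end{equation}
In \cite{AAD} the potential is factorised and (\ref{green}) is used to
estimate the Hilbert--Schmidt norm of a Birman--Schwinger operator.
The shortest earlier proof that we know, and the closest to ours, is
the case $X=L^1(\R)$ of an argument of Frank and Simon
\cite[proposition 3.1]{FS}. One applies the resolvent to the
eigenvalue equation, reads off from (\ref{green}) a bound on its norm
from $L^1$ to $L^\infty$, and cancels the supremum of the
eigenfunction. This removes the Birman--Schwinger operator, but the
constant in (\ref{aad}) is still supplied by the resolvent formula.

We remove the resolvent as well. If $Hf=-z^2f$, we write $2zf$ as the
sum of $zf+f'$ and $zf-f'$. The modulus of the first term cannot fall
at a rate greater than $|Vf|$, and that of the second cannot rise at a
greater rate. Since both vanish at infinity, (\ref{aad}) follows.

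The ingredients are classical. The functions $zf\pm f'$ are those of
the method of variation of constants, and $zf+f'$ is implicit in the
proof of \cite[theorem 5]{AAD}, where integration from one end of the
line leads to the constant $9/4$. The way in which we use $\Re\,z\geq0$
is familiar from the theory of accretive operators \cite{Kato}, and
the cancellation of $\|f\|_\infty$ occurs already in Borg's treatment
of Lyapunov's inequality \cite{B}. Our contribution is the observation
that together they give the sharp bound without any equation being
solved.

The whole proof is in section~\ref{2}. In section~\ref{3} we apply it
to two problems for which the resolvent method would need a new
kernel, and section~\ref{4} recalls an example which shows that the
constant is optimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on eigenvalues using differential inequalities}
\label{2}

We suppose only that $V\in L^1(\R)$, and define $H$ by its quadratic
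form. An eigenfunction is thus a non-zero $f\in W^{1,2}(\R)$ such that
$f''=(V-\lam)f$ in the sense of distributions. The functions $f$ and
$f'$ are locally absolutely continuous and vanish at $\pm\infty$. In
the setting of \cite{AAD} this is immediate, since $f\in W^{2,2}(\R)$.
In general $f$ is bounded, so $f''\in L^1+L^2$; hence $f$ and $f'$ are
uniformly continuous as well as square integrable, and so tend to zero.

\begin{theorem}
If $V\in L^1(\R)$ and $\lam\in\C$ is an eigenvalue of $H$, then
\[
|\lam|\leq\|V\|_1^2/4.
\]
\label{th1}
\end{theorem}

\begin{proof}
Let $f$ be an eigenfunction and write $\lam=-z^2$ with $\Re\,z\geq0$.
Since $f''=z^2f+Vf$, the functions $u:=zf+f'$ and $v:=zf-f'$ satisfy
\begin{equation}
u'=zu+Vf,\qquad -v'=zv+Vf
\label{uv}
\end{equation}
almost everywhere. For $h>0$ we have $|1+hz|\geq1$, and therefore
\[
|u+hu'|\geq|u|-h|Vf|,\qquad |v-hv'|\geq|v|-h|Vf|.
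\]
At almost every $x$ the left-hand sides are $|u(x+h)|+o(h)$ and
$|v(x-h)|+o(h)$. Letting $h\to0$, we see that the locally absolutely
continuous functions $|u|$ and $|v|$ satisfy
\begin{equation}
-|u|'\leq|Vf|,\qquad |v|'\leq|Vf|
\label{mono}
\end{equation}
almost everywhere. Both vanish at $\pm\infty$, so for every $x$
\[
2|z|\,|f(x)|\leq|u(x)|+|v(x)|
\leq\int_x^\infty|Vf|+\int_{-\infty}^x|Vf|
\leq\|V\|_1\|f\|_\infty .
\]
Taking the supremum over $x$ gives $2|z|\leq\|V\|_1$.
\end{proof}

\underbar{Note} The theorem contains \cite[theorem 4]{AAD}, and also
the inequality of \cite[theorem 5]{AAD} with $1/4$ in place of $9/4$.
This generality is not new: the $L^2$ hypothesis is known to be
unnecessary, and Jost solutions show that positive eigenvalues do not
occur \cite[remark 3.3]{FS}. The above proof needs no separate
argument for $\lam\in\R^+$, since it does not require $\lam$ to lie in
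a resolvent set.

\underbar{Note} If one solves the equations (\ref{uv}) and adds the
results, one arrives at the integral equation with kernel
(\ref{green}) from which the earlier proofs start. Passing to
(\ref{mono}) avoids this, and uses only the sign of $\Re\,z$ at the
point under consideration.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boundary conditions and non-integrable potentials}
\label{3}

The inequalities (\ref{mono}) are local, so unlike a Green's function
they do not depend on the boundary conditions. For $\sig\geq0$ the
next theorem is due to Frank, Laptev and Seiringer
\cite[proposition 1.5]{FLS}, who obtained it from the resolvent kernel
of the Robin Laplacian.

\begin{theorem}
Let $V\in L^1(\R^+)$ and let $H$ act in $L^2(\R^+)$ with the boundary
condition $f'(0)=\sig f(0)$, where $\sig\in\C$. Then each eigenvalue
$\lam$ of $H$ satisfies
\[
|\lam|^{1/2}\leq\|V\|_1+\dist(\sig,\R^+).
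\]
\label{th2}
\end{theorem}

\begin{proof}
We keep the previous notation and normalise $f$ by $\|f\|_\infty=1$.
Integrating (\ref{mono}) over $(x,\infty)$ and $(0,x)$ respectively,
we find that
\[
2|z|\leq\|V\|_1+|v(0)|,\qquad |u(0)|\leq\|V\|_1 .
\]
Here $u(0)=(z+\sig)f(0)$ and $v(0)=(z-\sig)f(0)$. For every $s\geq0$
we have $|z-s|\leq|z+s|$, so $|z-\sig|\leq|z+\sig|+2|\sig-s|$ and
\[
|v(0)|\leq|u(0)|+2|\sig-s|.
\]
We combine the three bounds and minimise over $s$.
\end{proof}

Nor is it essential that $z$ be constant. Returning to the whole line,
we let $z$ vary as in the Liouville--Green approximation. This allows
us to add a background potential $U$ which may decay arbitrarily
slowly or have different limits at $\pm\infty$, and for which there is
in general no explicit formula like (\ref{green}). The case $U=0$ of
the following result is (\ref{aad}).

\begin{theorem}
Let $U$ be real-valued and locally absolutely continuous, and let
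$U'$ and $V$ lie in $L^1(\R)$. If $\lam\notin[\inf U,\infty)$ is an
eigenvalue of $H+U$ and $d:=\inf_x|U(x)-\lam|$, then
\[
4d\leq2d^{1/2}\|V\|_1+\|U'\|_1 .
\]
In particular the non-real eigenvalues of $H+U$ form a bounded set.
\label{th3}
\end{theorem}

\begin{proof}
Since $U$ is bounded, an eigenfunction $f$ has the same regularity and
decay as in section~\ref{2}. The values of $U-\lam$ lie in a compact
segment disjoint from $(-\infty,0]$, so $d>0$ and the principal square
root $z(x):=(U(x)-\lam)^{1/2}$ is bounded and locally absolutely
continuous, with
\[
\Re\,z>0,\qquad |z|\geq d^{1/2},\qquad |z'|\leq\frac{|U'|}{2d^{1/2}}\,.
\]
For $u:=zf+f'$ and $v:=zf-f'$ the equations (\ref{uv}) become
\[
u'=zu+(V+z')f,\qquad -v'=zv+(V-z')f.
\]
Hence (\ref{mono}) holds with $|V|+|z'|$ in place of $|V|$, and
integrating as before gives
\[
2d^{1/2}|f(x)|\leq|u(x)|+|v(x)|
\leq\left(\|V\|_1+\frac{\|U'\|_1}{2d^{1/2}}\right)\|f\|_\infty .
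\]
The stated inequality follows on taking the supremum. It bounds $d$
independently of $\lam$, and $|\lam|\leq d+\|U\|_\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}
\label{4}

We end with the complex P\"oschl--Teller potential
\[
V(x):=-\frac{z(z+1)}{\cosh^2x}\,,\qquad \Re\,z>0,
\]
which also appears in \cite{FLS}. Differentiation shows that
$f(x):=(\cosh x)^{-z}$ is an eigenfunction of $H$ with eigenvalue
$\lam=-z^2$. In this case
\[
u=z(1-\tanh x)f,\qquad v=z(1+\tanh x)f,
\]
so $2|zf|=|u|+|v|$ everywhere. Moreover $\|V\|_1=2|z|\,|z+1|$, whence
\[
\frac{|\lam|}{\|V\|_1^2}=\frac{1}{4|z+1|^2}\,.
\]
Letting $z\to0$ along a ray, we see that the constant $1/4$ in
theorem~\ref{th1} cannot be reduced for any prescribed value of
$\arg(\lam)$ in $(0,2\pi)$, even among smooth potentials in
$L^1(\R)\cap L^2(\R)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

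\bibitem{AAD}
A.~A. Abramov, A. Aslanyan and E.~B. Davies.
Bounds on complex eigenvalues and resonances.
{\em J. Phys. A}, 34:57--72, 2001. arXiv:math/9911238.

\bibitem{B}
G. Borg.
On a Liapounoff criterion of stability.
{\em Amer. J. Math.}, 71:67--70, 1949.

\bibitem{CLT}
J.-C. Cuenin, A. Laptev and C. Tretter.
Eigenvalue estimates for non-selfadjoint Dirac operators on the real line.
{\em Ann. Henri Poincar\'e}, 15:707--736, 2014. arXiv:1207.6584.

\bibitem{DN}
E.~B. Davies and J. Nath.
Schr\"odinger operators with slowly decaying potentials.
{\em J. Comput. Appl. Math.}, 148:1--28, 2002.

\bibitem{F}
R.~L. Frank.
Eigenvalue bounds for Schr\"odinger operators with complex potentials.
{\em Bull. Lond. Math. Soc.}, 43:745--750, 2011. arXiv:1005.2785.

\bibitem{FLS}
R.~L. Frank, A. Laptev and R. Seiringer.
A sharp bound on eigenvalues of Schr\"odinger operators on the
half-line with complex-valued potentials.
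{\em Oper. Theory Adv. Appl.}, 214:39--44, 2011. arXiv:0903.2053.

\bibitem{FS}
R.~L. Frank and B. Simon.
Eigenvalue bounds for Schr\"odinger operators with complex potentials. II.
{\em J. Spectr. Theory}, 7:633--658, 2017. arXiv:1504.01144.

\bibitem{Kato}
T. Kato.
Nonlinear semigroups and evolution equations.
{\em J. Math. Soc. Japan}, 19:508--520, 1967.

\bibitem{K}
J.~B. Keller.
Lower bounds and isoperimetric inequalities for eigenvalues of the
Schr\"odinger equation.
{\em J. Math. Phys.}, 2:262--266, 1961.

\bibitem{S}
E. Stefanescu.
Eigenvalue bounds for non-self-adjoint Schr\"odinger operators and
pseudodifferential generalizations.
Preprint, 2026. arXiv:2605.16569.

\end{thebibliography}

\end{document}
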